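# A SHORT PROOF OF THE DECAY OF GLOBAL SOLUTIONS FOR A SUPERCRITICAL SEMILINEAR HEAT EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Souplet states that, for $p>(n+2)/(n-2)$, global classical solutions of $u_t-\Delta u=|u|^{p-1}u$ in $\mathbb R^n$ are bounded and are $o(t^{-1/(p-1)})$ as $t\to\infty$, provided the initial gradient decays fast enough in space. We give a short proof of this theorem and of its counterpart in convex domains. The Giga–Kohn energy bounds the linear term of the variation-of-constants formula for every time lag, and one choice of the lag absorbs the nonlinear term. No Morrey space, small data theory or $\varepsilon$-regularity theorem is needed.

**Keywords:** semilinear heat equation, supercritical exponent, global solutions, decay, weighted energy.

## 1. Introduction.

We study the problem
$$
\begin{cases}
u_t-\Delta u=|u|^{p-1}u, & x\in\Omega,\ t>0,\\
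u=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\tag{1.1}
$$
where $p>1$, $u_0\in L^\infty(\Omega)$, and $\Omega$ is always either $\mathbb R^n$ or a convex domain of class $C^{2+\alpha}$. We write $u$ for the maximal classical solution, $T_{max}$ for its existence time and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The solution is bounded on $\Omega\times(0,T]$ for each $T<T_{max}$, and $\|u(t)\|_\infty$ blows up at $T_{max}$ if this time is finite.

Whether a global solution must satisfy
$$\sup_{t\ge0}\|u(t)\|_\infty<\infty \tag{1.2}$$
depends on the position of $p$ relative to $p_S=(n+2)/(n-2)_+$. In bounded domains, (1.2) holds for $p<p_S$ and can fail for $p=p_S$ (see [14]). For $p>p_S$ and bounded convex domains, it follows from work of Chou, Du and Zheng [4] when $u\ge0$, and is due to Blatt and Struwe [2] in general. In $\mathbb R^n$ a condition at infinity is necessary, since Poláčik and Yanagida [12, 13] found unbounded global solutions with data of order $|x|^{-2/(p-1)}$. Souplet [15] proved (1.2), with the optimal decay in time, under essentially sharp conditions at infinity and with no restriction on sign or symmetry.

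The purpose of this note is to give a simpler proof of Souplet's result. Apart from standard linear parabolic theory, everything we use is proved below.

## 2. Main results.

**Notation.** Set
$$\beta=\frac1{p-1},\qquad \gamma=2\beta+1=\frac{p+1}{p-1},$$
so that $p>p_S$ means $2\gamma<n$. Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Functions on $\Omega$ are extended by zero to $\mathbb R^n$. We write $\phi\in BC^1_0(\Omega)$ if $\phi\in C^1(\overline\Omega)$, both $\phi$ and $\nabla\phi$ are bounded, and $\phi=0$ on $\partial\Omega$. For $\Omega=\mathbb R^n$ this is the usual space $BC^1(\mathbb R^n)$. Constants $C$ depend only on $n$ and $p$.

The first statement is the main theorem of [15].

**Theorem 1.** *Let $\Omega=\mathbb R^n$ and $p>p_S$. Suppose that $u_0\in L^\infty(\mathbb R^n)$ satisfies one of the conditions*
$$\nabla u_0\in L^q(\mathbb R^n)\quad\text{with}\quad 2\le q<\frac{n(p-1)}{p+1}, \tag{2.1}$$
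$$u_0\in BC^1(\mathbb R^n),\qquad \lim_{|x|\to\infty}|x|^{\frac2{p-1}+1}|\nabla u_0(x)|=0. \tag{2.2}$$
*If $T_{max}=\infty$, then (1.2) holds and*
$$\lim_{t\to\infty}t^{1/(p-1)}\|u(t)\|_\infty=0. \tag{2.3}$$

We deduce it from a result valid in all convex domains. The size of $u_0\in BC^1_0(\Omega)$ at the length scale $\sqrt t$ is measured by
$$\mathcal A(t)=t^{\gamma}\,\big\|G_t*|\nabla u_0|^2\big\|_\infty,\qquad \mathcal B(t)=t^{2\beta}\,\big\|G_t*u_0^2\big\|_\infty .$$

**Theorem 2.** *Let $\Omega$ be convex, $p>p_S$ and $u_0\in L^\infty(\Omega)$. When $\Omega$ is unbounded, suppose also that $u_0\in BC^1_0(\Omega)$ and*
$$\lim_{t\to\infty}\mathcal A(t)=0. \tag{2.4}$$
*If $T_{max}=\infty$, then (1.2) and (2.3) hold.*

This is [15, Theorem 2] without the hypothesis $\mathcal B(t)\to0$ made there. See Remark 3.1(i) about the boundary values of $u_0$.

Section 3 compares the proof with earlier ones, and Section 4 collects the tools. Sections 5 and 6 contain the two main estimates, and the theorems are derived in Section 7. The classical energy identities are verified in the appendix.

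## 3. Discussion and ideas of proofs.

**Remarks 3.1.** (i) For unbounded $\Omega\ne\mathbb R^n$, the condition $u_0=0$ on $\partial\Omega$ is not written in [15, Theorem 2], but the proof given there requires it. That proof uses the continuity of the weighted energy at $t=0$, and if this energy stays bounded as $t\to0$, then $u_0$ is locally a weak $H^1$ limit of functions with zero trace. We make no claim about such domains when the condition fails. It plays no role in Theorem 1 or in bounded domains.

(ii) A result in unbounded domains with a hypothesis on $\nabla u_0$ alone was suggested in [15, Remark 3.2(iii)]. Theorem 2 provides one. ∎

The proof of Theorem 1 in [15] has three parts.

(a) The energy of Giga and Kohn [6, 7] shows that $u(t_0)$ is small in the Morrey space $M^{2,4/(p-1)}$ when $t_0$ is large.

(b) Solutions with small data in this space decay. This rests on Kato's smoothing estimates between Morrey spaces and on two successive continuation arguments, one in an auxiliary Morrey norm and one in $L^\infty$.

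(c) Each of (2.1) and (2.2) implies, by a separate argument, that $u_0$ approaches a constant at infinity at a suitable rate. A further energy computation shows that the constant is zero.

The earlier proofs [2, 4] for bounded domains use $\varepsilon$-regularity theorems in place of (b). The later $\varepsilon$-regularity results of [1, 11], which also give local information that we do not seek, build on the one in [2].

We keep the energy estimate behind (a), but use it at all large times rather than at the single time $t_0$. It says that, for large $t$,
$$\big\|G_h*|u(t-h)|\big\|_\infty\le\varepsilon h^{-\beta}\qquad\text{for every } h\in(0,t].$$
The left side dominates the linear term in the variation-of-constants formula on $[t-h,t]$. Hence
$$\|u(t)\|_\infty\le\varepsilon h^{-\beta}+h\sup_{t-h\le\sigma\le t}\|u(\sigma)\|_\infty^p .$$
Since $h$ is free, this scalar inequality already implies the decay. No integral norm has to be propagated, so the small data theory in (b) is not needed. Part (c) is replaced by one integration along rays, which covers both hypotheses and all convex domains.

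The sources of the ingredients are as follows. Proposition 5.1 is the $L^2$ bound of [7], in the form given in [15, Proposition 5.1(i)]. Varying the rescaling time goes back to [10, 4], and the smallness of the initial energy at large scales was exploited in [2]. A weighted supremum estimate on the interval $[t/2,t]$ is the last step of (b) in [15]. For the Navier–Stokes equations, it is known that smallness of a critical Besov norm, uniformly in time, prevents blowup [3, 5, 8], and Section 6 is an elementary instance of the same principle. What we add is the observation that Proposition 5.1 supplies exactly this smallness, together with Lemma 7.1.

## 4. Preliminaries.

### 4.1. Linear theory.

We use the following standard facts (see e.g. [9, 14]). Let $0<T<T_{max}$. The functions $u,\nabla u,D^2u,u_t,\nabla u_t$ are continuous on $\overline\Omega\times(0,T]$. If $\Omega$ is bounded or $\Omega=\mathbb R^n$, then $u(T)\in BC^1_0(\Omega)$. If $u_0\in BC^1_0(\Omega)$, then $u$ and $\nabla u$ are bounded and continuous on $\overline\Omega\times[0,T]$ (see also Remark A.1).

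The Dirichlet heat semigroup satisfies $|S(h)\phi|\le G_h*|\phi|\le(G_h*\phi^2)^{1/2}$. The variation-of-constants formula therefore gives
$$\|u(t)\|_\infty\le\big\|G_h*u^2(t-h)\big\|_\infty^{1/2}+h\sup_{t-h\le\sigma\le t}\|u(\sigma)\|_\infty^p,\qquad 0<h\le t<T_{max}. \tag{4.1}$$

### 4.2. The weighted energy.

Fix $a\in\Omega$ and $0<T<T_{max}$. For $s\ge s_0:=-\log T$ and $y\in\Omega_s:=e^{s/2}(\Omega-a)$, put
$$w(y,s)=e^{-\beta s}\,u\big(a+e^{-s/2}y,\ T-e^{-s}\big).$$
With $\rho=G_1$, the equation becomes
$$\rho w_s=\nabla\cdot(\rho\nabla w)-\beta\rho w+\rho|w|^{p-1}w. \tag{4.2}$$
Define
$$H=\frac12|\nabla w|^2+\frac\beta2w^2-\frac{|w|^{p+1}}{p+1},\qquad E(s)=\int_{\Omega_s}H\rho\,dy,\qquad \psi(s)=\int_{\Omega_s}w^2\rho\,dy.$$

**Proposition 4.1** (Giga and Kohn [7]). *If $u_0\in BC^1_0(\Omega)$, then $\psi\in C^1([s_0,\infty))$ and, for $s\ge s_0$,*
$$E(s)\le E(s_0),\qquad \frac12\psi'(s)=-2E(s)+\frac{p-1}{p+1}\int_{\Omega_s}|w|^{p+1}\rho\,dy. \tag{4.3}$$

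The two integrations by parts behind (4.3) are carried out in the appendix.

## 5. Estimate of the Gaussian averages of $u$.

**Proposition 5.1.** *Let $u_0\in BC^1_0(\Omega)$. Then, for $0<h\le T<T_{max}$,*
$$h^{2\beta}\big\|G_h*u^2(T-h)\big\|_\infty\le C\big(\mathcal A(T)+\mathcal B(T)\big)^{2/(p+1)}. \tag{5.1}$$

**Proof.** Fix $a\in\Omega$ and use the notation of Section 4.2. In the original variables,
$$\psi(-\log h)=h^{2\beta}\big(G_h*u^2(T-h)\big)(a),\qquad 2E(s_0)\le K:=\mathcal A(T)+\beta\mathcal B(T).$$
Since $\rho$ is a probability density, (4.3) and Jensen's inequality give
$$\frac12\psi'\ge\frac{p-1}{p+1}\,\psi^{(p+1)/2}-K\qquad\text{on }[s_0,\infty).$$
If the right side were positive at some point, $\psi$ would be positive and increasing from that point on. But $u$ is bounded up to time $T$, so $\psi(s)=O(e^{-2\beta s})$ as $s\to\infty$. Hence $\psi^{(p+1)/2}\le\frac{p+1}{p-1}K$ everywhere. Taking the supremum over $a$ gives (5.1). ∎

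## 6. From Gaussian averages to uniform decay.

For $t_0>0$, let
$$\mathcal N(t_0)=\sup_{t\ge t_0}\big(\mathcal A(t)+\mathcal B(t)\big).$$

**Proposition 6.1.** *There is $\varepsilon_0=\varepsilon_0(n,p)>0$ such that, if $u_0\in BC^1_0(\Omega)$, $0<t_0<T_{max}$ and $\mathcal N(t_0)\le\varepsilon_0$, then $T_{max}=\infty$ and*
$$\|u(t)\|_\infty\le C\,\mathcal N(t_0)^{1/(p+1)}\,(t-t_0)^{-\beta},\qquad t>t_0. \tag{6.1}$$

**Proof.** Fix $t_1\in(t_0,T_{max})$ and set
$$M=\sup_{t_0<t\le t_1}(t-t_0)^\beta\|u(t)\|_\infty<\infty.$$
For $t\in(t_0,t_1]$ and $\theta\in(0,1/2]$, apply (4.1) with $h=\theta(t-t_0)$. By (5.1) with $T=t$, the first term on the right is at most $\varepsilon h^{-\beta}$, where $\varepsilon=C\mathcal N(t_0)^{1/(p+1)}$. In the second term, $\|u(\sigma)\|_\infty\le2^\beta M(t-t_0)^{-\beta}$. Multiplying by $(t-t_0)^\beta$, using $\beta p=\beta+1$ and taking the supremum over $t$, we get
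$$M\le\varepsilon\theta^{-\beta}+2^{\beta+1}\theta M^p.$$
Choose $\theta^{-1}=\max(2,kM^{p-1})$ with $k=2^{\beta+2}$. The last term is then at most $M/2$, so
$$M\le2\varepsilon\max\big(2^\beta,\ k^\beta M\big).$$
If $\varepsilon_0$ is so small that $2\varepsilon k^\beta<1$, this forces $M\le2^{\beta+1}\varepsilon$. The bound does not depend on $t_1$. Hence $u$ cannot blow up, and (6.1) holds. ∎

## 7. Proofs of Theorems 1 and 2.

We first show that, for global solutions, $\mathcal B$ is controlled by $\mathcal A$.

**Lemma 7.1.** *Let $u_0\in BC^1_0(\Omega)$ satisfy (2.4) and let $T_{max}=\infty$. Then $\mathcal B(t)\le C\sup_{\sigma\ge t}\mathcal A(\sigma)$ for all $t>0$. In particular, $\mathcal N(t)\to0$ as $t\to\infty$.*

**Proof.** For $h=T$, estimate (5.1) reads $\mathcal B(T)^{(p+1)/2}\le C(\mathcal A(T)+\mathcal B(T))$. Since $p>1$, it follows that $\mathcal B(T)$ stays bounded as $T\to\infty$. Thus, for fixed $a\in\Omega$, the function
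$$g(t):=\big[(G_t*u_0^2)(a)\big]^{1/2}=\Big(\int_{\mathbb R^n}u_0^2(a+\sqrt t\,y)\,G_1(y)\,dy\Big)^{1/2}\le t^{-\beta}\mathcal B(t)^{1/2}$$
tends to $0$ at infinity.

The extension of $u_0$ by zero is continuous and piecewise $C^1$ along each ray from $a$. So, for $t<T$ and $y\in\mathbb R^n$,
$$|u_0(a+\sqrt t\,y)|\le|u_0(a+\sqrt T\,y)|+\int_t^T|y|\,|\nabla u_0(a+\sqrt\sigma\,y)|\,\frac{d\sigma}{2\sqrt\sigma}.$$
Take norms in $L^2(G_1\,dy)$, use Minkowski's inequality and $|y|^2G_1(y)\le CG_2(y)$, and let $T\to\infty$. This gives
$$g(t)\le C\int_t^\infty\big[(G_{2\sigma}*|\nabla u_0|^2)(a)\big]^{1/2}\frac{d\sigma}{\sqrt\sigma}\le C\int_t^\infty\mathcal A(2\sigma)^{1/2}\frac{d\sigma}{\sigma^{\beta+1}}\le Ct^{-\beta}\sup_{\sigma\ge t}\mathcal A(\sigma)^{1/2}.$$
As $a\in\Omega$ is arbitrary, the lemma is proved. ∎

**Proof of Theorem 2.** If $\Omega$ is bounded, replace $u_0$ by $u(1)$, which does not affect the conclusions. Then $u_0\in BC^1_0(\Omega)$ and $\mathcal A(t)\le t^{\gamma-n/2}\|\nabla u_0\|_2^2\to0$, because $2\gamma<n$.

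Thus Lemma 7.1 applies in all cases, and $\mathcal N(t)\to0$. For large $t$, Proposition 6.1 with $t_0=t/2$ yields
$$t^\beta\|u(t)\|_\infty\le C\,\mathcal N(t/2)^{1/(p+1)}\longrightarrow0.$$
This is (2.3). Since $u$ is bounded on finite time intervals, (1.2) follows. ∎

**Proof of Theorem 1.** We verify the hypotheses of Theorem 2.

Suppose (2.1) holds. Let $L=p\sup_{t\le1}\|u(t)\|_\infty^{p-1}$ and $z\in\mathbb R^n$. The bounded function $v(x,t)=u(x+z,t)-u(x,t)$ solves $v_t-\Delta v=cv$ for $0<t\le1$, with $|c|\le L$. By comparison, $|v(1)|\le e^LG_1*|v(0)|$, so
$$\|v(1)\|_q\le e^L\|v(0)\|_q\le e^L|z|\,\|\nabla u_0\|_q.$$
Dividing by $|z|$ and letting $z\to0$, we find $\nabla u(1)\in L^q$ by Fatou's lemma. Replacing $u_0$ by $u(1)$, we may therefore assume that $u_0\in BC^1(\mathbb R^n)$. Hölder's inequality now gives
$$\mathcal A(t)\le t^{\gamma-n/q}\|\nabla u_0\|_q^2,$$
which tends to $0$ because $q<n/\gamma$.

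Suppose (2.2) holds. For each $\delta>0$ there is a bounded, compactly supported $\phi_\delta\ge0$ such that $|\nabla u_0|^2\le\delta|x|^{-2\gamma}+\phi_\delta$. Since $2\gamma<n$, we have $|x|^{-2\gamma}\in L^1+L^\infty$, and scaling gives $\|G_t*|x|^{-2\gamma}\|_\infty=Ct^{-\gamma}$. Therefore
$$\mathcal A(t)\le C\delta+t^{\gamma-n/2}\|\phi_\delta\|_1.$$
Letting $t\to\infty$ and then $\delta\to0$, we obtain (2.4). ∎

**Remarks 7.1.** (i) For $u_0\in BC^1_0(\Omega)$, the last two bounds on $\mathcal A$ hold in every convex domain. So [15, Corollary 3] follows for such data, and only its conditions on $\nabla u_0$ are needed.

(ii) Proposition 6.1 does not assume that $u$ is global, and so it also applies to borderline solutions. Let $\phi\in BC^1_0(\Omega)$ be such that its function $\mathcal N$ tends to $0$. For the data $\lambda\phi$, this function is multiplied by $\lambda^2$. For $\lambda$ in a bounded interval there is thus a single $t_0$ such that $T_{max}(\lambda\phi)=\infty$ if and only if $T_{max}(\lambda\phi)>t_0$. The latter condition is open in $\lambda$, by continuous dependence in $L^\infty$. Hence, if $\lambda^*=\sup\{\lambda>0:T_{max}(\lambda\phi)=\infty\}$ lies in $(0,\infty)$, then $T_{max}(\lambda^*\phi)<\infty$, as in [15, Theorem 4(ii)]. We do not reprove the stability in the Morrey norm stated in [15, Theorem 4(i)]. ∎

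## Appendix.

**Proof of Proposition 4.1.** The boundary $\partial\Omega_s$ moves with outward normal velocity $V=\frac12\,y\cdot\nu$, and $V\ge0$ because $\Omega_s$ is convex and contains the origin. Since $w=0$ on $\partial\Omega_s$, we have $w_s=-Vw_\nu$ and $H=\frac12w_\nu^2$ there. Thus
$$w_sw_\nu+VH=-\tfrac12Vw_\nu^2\le0\qquad\text{on }\partial\Omega_s.$$
For $\Omega=\mathbb R^n$ there are no boundary terms.

Let $\eta(y)=\eta_1(y/R)$, where $\eta_1\in C_c^\infty(\mathbb R^n)$ equals $1$ near the origin. By (4.2),
$$\rho H_s=\nabla\cdot(\rho w_s\nabla w)-\rho w_s^2.$$
Consequently, for $s>s_0$,
$$
\begin{aligned}
\frac d{ds}\int_{\Omega_s}H\eta^2\rho
&=-\int_{\Omega_s}\big(\eta^2w_s^2+2\eta w_s\nabla\eta\cdot\nabla w\big)\rho+\int_{\partial\Omega_s}(w_sw_\nu+VH)\,\eta^2\rho\\
&\le\int_{\Omega_s}|\nabla\eta|^2|\nabla w|^2\rho .
\end{aligned}
$$
Next, multiplying (4.2) by $\eta^2w$ and integrating by parts, we find
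$$\frac12\frac d{ds}\int_{\Omega_s}w^2\eta^2\rho=\int_{\Omega_s}\Big(-2H+\frac{p-1}{p+1}|w|^{p+1}\Big)\eta^2\rho-2\int_{\Omega_s}\eta w\,(\nabla\eta\cdot\nabla w)\,\rho .$$
On bounded $s$-intervals, $w$ and $\nabla w$ are bounded and continuous up to $s=s_0$. We may therefore integrate both relations over $[s_0,s]$ and let $R\to\infty$ by dominated convergence. The terms containing $\nabla\eta$ vanish in the limit. The first relation gives $E(s)\le E(s_0)$. The second gives the integrated form of the identity in (4.3), whose right side is continuous in $s$. ∎

**Remark A.1.** The bound on $\nabla u$ recalled in Section 4.1 needs no uniformity of $\partial\Omega$ at infinity. Let $L=p\sup_{t\le T}\|u(t)\|_\infty^{p-1}$ and $K=e^{LT}\|\nabla u_0\|_\infty$. If $\ell$ is the distance to a supporting hyperplane of $\Omega$, comparison gives $|u|\le e^{Lt}\|\nabla u_0\|_\infty\,\ell$. Hence $|u|\le K\operatorname{dist}(x,\partial\Omega)$ for $t\le T$. The maximum principle in $\Omega\cap(\Omega-z)$ then yields $|u(x+z,t)-u(x,t)|\le Ke^{LT}|z|$. ∎

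## REFERENCES

[1] T. Barker, H. Miura and J. Takahashi, Critical norm blow-up rates for the energy supercritical nonlinear heat equation, arXiv:2412.09876.

[2] S. Blatt and M. Struwe, An analytic framework for the supercritical Lane–Emden equation and its gradient flow, *Int. Math. Res. Notices* 2015 (2015), 2342–2385.

[3] A. Cheskidov and R. Shvydkoy, The regularity of weak solutions of the 3D Navier–Stokes equations in $B^{-1}_{\infty,\infty}$, *Arch. Ration. Mech. Anal.* 195 (2010), 159–169.

[4] K.-S. Chou, S.-Z. Du and G.-F. Zheng, On partial regularity of the borderline solution of semilinear parabolic problems, *Calc. Var. Partial Differential Equations* 30 (2007), 251–275.

[5] A. Farhat, Z. Grujić and K. Leitmeyer, The space $B^{-1}_{\infty,\infty}$, volumetric sparseness, and 3D NSE, arXiv:1603.08763.

[6] Y. Giga and R.V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, *Comm. Pure Appl. Math.* 38 (1985), 297–319.

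[7] Y. Giga and R.V. Kohn, Characterizing blowup using similarity variables, *Indiana Univ. Math. J.* 36 (1987), 1–40.

[8] T. Hmidi and D. Li, Small $\dot B^{-1}_{\infty,\infty}$ implies regularity, arXiv:1609.02802.

[9] A. Lunardi, *Analytic semigroups and optimal regularity in parabolic problems*, Birkhäuser, 1995.

[10] H. Matano and F. Merle, On nonexistence of type II blowup for a supercritical nonlinear heat equation, *Comm. Pure Appl. Math.* 57 (2004), 1494–1541.

[11] H. Miura and J. Takahashi, Blow-up of the critical norm for a supercritical semilinear heat equation, *J. Eur. Math. Soc.* 28 (2026), 4321–4385.

[12] P. Poláčik and E. Yanagida, On bounded and unbounded global solutions of a supercritical semilinear heat equation, *Math. Ann.* 327 (2003), 745–771.

[13] P. Poláčik and E. Yanagida, Global unbounded solutions of the Fujita equation in the intermediate range, *Math. Ann.* 360 (2014), 255–266.

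[14] P. Quittner and Ph. Souplet, *Superlinear parabolic problems. Blow-up, global existence and steady states*, 2nd ed., Birkhäuser, 2019.

[15] Ph. Souplet, Morrey spaces and classification of global solutions for a supercritical semilinear heat equation in $\mathbb R^n$, *J. Funct. Anal.* 272 (2017), 2005–2037. Statement numbers refer to arXiv:1604.01667.
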